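\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\lkd}{\overline\kappa}
\newcommand{\reg}{{\rm reg}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\title{Normal affine varieties with self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every dimension, the normal complex affine varieties of non-negative log Kodaira dimension which have a proper self-map of degree at least two. They are finite quotients of products $Y\times T$ with $T$ an algebraic torus, and every such map comes from an automorphism of $Y$ and an isogeny of $T$. On a smooth affine variety of any log Kodaira dimension, such a map forces the intersection form to vanish.
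\end{abstract}

\section*{\S 1. Introduction.}

This paper concerns the following problem.

\head{Question.} Which normal affine varieties $X/\C$ have a proper morphism $f:X\to X$ of degree $>1$, and what are these morphisms?
\medskip

Gurjar and Zhang \cite{GZ} posed the problem for smooth surfaces. They proved that such a surface with $\lkd(X)\ge0$ is a free quotient $(\Delta\times\C^*)/G$, where $\Delta$ is a curve. Jia, Shibata, Xie and Zhang \cite{JSXZ} refined this by lifting $f$, or an iterate, to the product. Both papers rest on the classification of smooth open surfaces.

In higher dimension, the closest results are the toric characterizations of Hwang--Nakayama \cite{HN}, Meng--Zhang \cite{MZ} and Moraga--Y\'a\~nez--Yeong \cite{MYY1,MYY2}. They start from a polarized or int-amplified endomorphism of a compactification. A proper self-map of an affine variety need not be expanding, and need not extend to any compactification. The projective counterpart of the Question is Fujimoto's conjecture that a non-trivial self-map in non-negative Kodaira dimension comes from an abelian scheme. See \cite{Fu,FN} for threefolds, and \cite{NZ} for reductions which assume the minimal model conjectures.

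We answer the Question for $\lkd(X)\ge0$, with no condition on the dimension, the singularities or the map. Here $\lkd(X)$ is the logarithmic Kodaira dimension of a resolution of $X$. A {\it cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one.

\head{Theorem 1.} {\it Let $X$ be a normal complex affine variety with $\lkd(X)\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ has a proper self-map of degree $>1$.
\item[(b)] Some cover of $X$ is a product with a factor $\C^*$.
\item[(c)] $X\cong(Y\times T)/G$, where $Y$ is a normal affine variety, $T=(\C^*)^r$ with $r\ge1$, and $G$ is a finite group acting on the varieties $Y$ and $T$ so that the diagonal action is free in codimension one.
\end{itemize}
Moreover, for every proper self-map $f$ of degree $>1$, the presentation in (c) can be chosen so that $f$ lifts to
$$g\times\theta:\ Y\times T\longrightarrow Y\times T,$$
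where $g$ is an automorphism of $Y$ and $\theta$ is an isogeny of $T$. If $X$ is smooth, then $Y$ is smooth and $G$ acts freely.}

\head{Corollary.} Let $f$ be a proper self-map of degree $>1$ of a normal affine variety $X$.
\begin{itemize}
\item[(1)] If $\lkd(X)\ge0$, then a subgroup of finite index of $\pi_1(X_\reg)$ has $\Z$ as a direct factor.
\item[(2)] If $\lkd(X)\ge0$ and $\deg f$ exceeds all the other dynamical degrees of $f$, then $X$ is a finite quotient of a torus.
\item[(3)] If $X$ has klt singularities and $\lkd(X_\reg)\ge0$, then $f$ lifts to a map $g\times\theta$ as above along a finite surjection $Y\times T\to X$.
\end{itemize}

The topological idea behind Theorem 1 also gives an obstruction which applies when $\lkd(X)=-\infty$.

\head{Theorem 2.} {\it Let $X$ be a smooth complex affine variety of dimension $n$ with a proper self-map of degree $>1$. Then the intersection form on $H_n(X',\Z)$ is zero for every finite \'etale cover $X'$ of $X$.}

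\medskip\noindent{\it Remark.}

(1) Remark (1) of \cite{GZ} asks which quotients $(\Delta\times\C^*)/G$ have no proper self-map of degree $>1$. By Theorem 1, there is no such affine quotient with $\lkd\ge0$.

(2) By Theorem 2, every proper self-map of a smooth affine quadric $\sum_{i=0}^n x_i^2=1$ with $n\ge2$ even is an automorphism. The case $n=2$ is the example left open in \cite[Remark 3.7]{GZ}. We do not classify the varieties with $\lkd=-\infty$. For them Theorem 1 fails even for \'etale maps (Remark 3.9).

(3) The proof of Theorem 1 has three steps. First we pass to a cover on which all iterates of $f$ are abelian Galois. The idea of using the Jordan property for this purpose, and of looking for a torus in the resulting tower of groups, is taken from \cite{MYY1,MYY2}; see also \cite{BFMS}. Next we show that the Galois groups lie in one algebraic group. This is the main step, since no invariant compactification or polarization is available. We use the surjectivity of the transfer on the top integral cohomology of an affine variety, together with cycles at infinity supplied by residues. Finally, Hodge theory splits off the torus. The abundance conjecture is not needed.

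\section*{\S 2. Preliminaries.}

Varieties are complex and irreducible. Cohomology and fundamental groups refer to the classical topology. Throughout, $X$ is a normal affine variety of dimension $n\ge1$. A proper self-map of $X$ is finite and surjective.

\head{2.1. Covers.} By purity of the branch locus, a cover of $X$ is \'etale over $X_\reg$. So covers correspond to subgroups of finite index of the finitely generated group $\pi_1(X_\reg)$.

The intersection of all subgroups of index $\le e$ has finite index, and every endomorphism maps it into itself. Let $X(e)\to X$ be the corresponding Galois cover. It dominates every cover of degree $\le e$. A proper self-map $f$ induces an endomorphism of $\pi_1(X_\reg)$, up to conjugation, because $f^{-1}(X\setminus X_\reg)$ has codimension $\ge2$. Hence $f$ lifts to a proper self-map of $X(e)$, of the same degree.

\head{2.2. Models and essential valuations.} Embed $X$ as a closed subset of an affine space, and let $\overline X$ be its projective closure. A {\it model} of $X$ is a smooth projective variety $V$ with a birational morphism to $\overline X$, such that the reduced preimage $D$ of $\overline X\setminus X$ has simple normal crossings (snc). The pull-back of the hyperplane at infinity is big and base point free, and its support is $D$.

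After blowing up further, we also have a reduced divisor $R$, having no component in common with $D$, such that $D+R$ is snc and $V\setminus(D\cup R)$ maps isomorphically onto an open subset of $X_\reg$. A {\it stratum} of $D$ is a component of an intersection of one or more components of $D$. No stratum of $D$ lies in $R$.

The spaces $P_m(X)=H^0(V,m(K_V+D))$ do not depend on the model, and $\lkd(X)=\kappa(V,K_V+D)$. A dominant, generically finite morphism $X'\to X$ induces injections $P_m(X)\to P_m(X')$ \cite[Chapter 11]{Ii}. In particular, a proper self-map acts bijectively on $P_m(X)$. Also, if $\lkd(X)\ge0$, there is no dominant morphism $\A^1\times X_0\to X$ with $\dim X_0=n-1$. Therefore
\begin{itemize}
\item[$(*)$] if $\lkd(X)\ge0$, then $X$ has no non-trivial $G_a$-action, and every non-trivial $\C^*$-action has weights of both signs on $\cO(X)$.
\end{itemize}

Let $v={\rm ord}_E$ be a divisorial valuation of $\C(X)$, and let $\omega\ne0$ be a rational $m$-canonical form. Put $a(v,\omega)={\rm ord}_E(\omega)+m$. When $\omega$ is pulled back to a finite extension of $\C(X)$, this number is multiplied by the ramification index. If $\omega\in P_m(X)$ has zero divisor $Z_\omega\in|m(K_V+D)|$, then
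$$a(v,\omega)=m\,a(v;V,D)+v(Z_\omega),$$
where $a(v;V,D)\ge0$ is the log discrepancy.

As in the theory of the essential skeleton \cite{MN}, we call $v$ {\it essential} if $a(v,\omega)=0$ for some $m\ge1$ and some non-zero $\omega\in P_m(X)$. The divisorial valuations of log discrepancy zero are monomial, in local equations of the components of $D$, at the generic point of a stratum \cite[\S5]{JM}. So $v$ is essential if and only if it is monomial at a stratum which is not contained in the stable base locus of $K_V+D$.

\head{2.3. Results quoted.}
\begin{itemize}
\item[(J)] There is a constant $J(n)$ such that every finite group of birational automorphisms of a rationally connected variety of dimension $\le n$ has an abelian subgroup of index $\le J(n)$ \cite{PS,Bi}.
\item[(A)] If $\cal F$ is a constructible sheaf of abelian groups on an affine algebraic set $W$, then $H^i(W,{\cal F})=0$ for $i>\dim W$ \cite[Theorem 3.1.13]{La}.
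\item[(H)] The cohomology of algebraic sets carries functorial mixed Hodge structures. We have $F^pH^*(E,\C)=0$ for $p>\dim E$. For a projective snc pair $(V,D)$, we have $F^pH^p(V\setminus D,\C)=H^0(V,\Omega^p_V(\log D))$ \cite{De}.
\item[(V)] The fibres of a morphism of algebraic sets have only finitely many homeomorphism types \cite{Ve}.
\end{itemize}

\head{Lemma 2A.} {\it Let $(V,D)$ be a projective snc pair with $\kappa(K_V+D)\ge0$. Assume that $D$ is the support of an effective, big and base point free divisor $H$.
\begin{itemize}
\item[(1)] If $\kappa(K_V+D)=0$, then $V$ is rationally connected and simply connected.
\item[(2)] Let $D_0$ be the sum of the components of $D$ which are not in the stable base locus of $K_V+D$. For each $t$, the regular functions on $V\setminus D$ with poles of order $\le t$ along $D_0$ form a finite-dimensional space.
\end{itemize}}

\pf Take $H'\in|H|$ general and $\epsilon>0$ small and rational. Put $\Delta=D-\epsilon H+\epsilon H'$. Then $(V,\Delta)$ is klt, and $\Delta\sim_\Q D$ is big. By \cite[Theorem 1.2, Corollary 3.9.2]{BCHM}, such a pair has a log terminal model $\psi:(V,\Delta)\dashrightarrow(V',\Delta')$, and $K_{V'}+\Delta'$ is semi-ample.

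In (1) we get $K_{V'}+\Delta'\sim_\Q0$. Write $\Delta'\sim_\Q A'+E'$ with $A'$ ample and $E'\ge0$. For small $\delta>0$, the pair $(V',(1-\delta)\Delta'+\delta E')$ is klt and log Fano. So $V'$ is rationally connected \cite{Zh}. Hence $V$ is rationally connected, and therefore simply connected \cite[Corollary 4.18]{Db}.

For (2), every prime divisor on $V'$ is the transform of a prime divisor on $V$. By semi-ampleness, the latter is not in the stable base locus. So the functions in question are sections of $\cO_{V'}(t\psi_*D)$. \done

The next lemma is a geometric analogue of the surjectivity of corestriction in the top degree of Galois cohomology \cite[I, \S3.3]{Se}.

\head{Lemma 2B.} {\it Let $\pi:W'\to W$ be a finite surjective morphism of affine algebraic sets of pure dimension $n$. Assume either that both are smooth, or that $\pi$ is the quotient by a finite group acting freely on a dense open set. Then the transfer $\pi_*:H^n(W',\Z)\to H^n(W,\Z)$ is surjective.}

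\pf In both cases the transfer is induced by the map of sheaves $\pi_*\Z\to\Z$ which sums over a fibre with multiplicities. Let ${\cal K},{\cal I},{\cal Q}$ be its kernel, image and cokernel. They are constructible, and $\cal Q$ is supported on a closed subset of dimension $<n$. By (A), we have $H^{n+1}(W,{\cal K})=0$ and $H^n(W,{\cal Q})=0$. So both maps
$$H^n(W,\pi_*\Z)\to H^n(W,{\cal I})\to H^n(W,\Z)$$
are surjective. \done

\section*{\S 3. Proof of the Theorems.}

In 3.1--3.6 we assume that $\lkd(X)\ge0$ and that $f$ is a proper self-map of $X$ of degree $d>1$.

\head{3.1.} The map $f$ is a cover.

This is Iitaka's argument. Let $R_f$ be the ramification divisor, and let $0\ne\omega\in P_m(X)$. On $X$ we have ${\rm div}(f^*\omega)=f^*{\rm div}(\omega)+mR_f$. If $R_f\ne0$, then the sum of the coefficients of ${\rm div}((f^k)^*\omega)$ is at least $k$. This is impossible for large $k$, because all members of $|m(K_V+D)|$ have the same degree.

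\head{3.2.} We now make the iterates of $f$ Galois.

\head{Proposition 3.2.} {\it Let $e$ be large, and let $f'$ be a lift of $f$ to $X'=X(e)$. Then every iterate of $f'$ is a Galois cover with abelian group.}

\pf Choose a cover $X_1$ of $X$ with $\lkd(X_1)$ maximal. Then all covers of $X_1$ have the same logarithmic Kodaira dimension.

Take a model $V$ of $X_1$ on which the Iitaka fibration, given by $P_m(X_1)$ for suitable $m$, is a morphism $\Phi:V\to Z$. Over a dense open set $Z^0\subset Z$, the pair $(V,D+R)$ is a topologically locally trivial family of connected snc pairs. Put $U=\Phi^{-1}(Z^0)\setminus(D\cup R)$. Let $\overline F$ be a very general fibre of $\Phi$, and put $F=\overline F\cap U$. Iitaka's fibration theorem \cite[Theorem 2.1.33]{La} gives $\kappa(K_{\overline F}+D|_{\overline F})=0$. By Lemma 2A, $\overline F$ is rationally connected and simply connected.

Let $\Pi(X_1)$ be the profinite completion of $\pi_1(X_{1,\reg})$, and let $N(X_1)$ be the closure of the image of $\pi_1(F)$ in it. This subgroup is normal, since $U\to Z^0$ is a fibration and $\pi_1(U)\to\pi_1(X_{1,\reg})$ is surjective. It does not depend on the choices, since passing to a dense Zariski open subset of $F$ does not change the image of $\pi_1(F)$.

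Let $X_2\to X_1$ be a cover. As $\lkd(X_2)=\lkd(X_1)$, the Iitaka fibration of $X_2$ is birationally the Stein factorization of $X_2\dashrightarrow Z$. This has two consequences. First, the components of the preimage of $F$ have rationally connected compactifications. Second,
\begin{equation}\label{N}
N(X_2)\subset N(X_1)\cap\Pi(X_2).
\end{equation}

Let $Q$ be a finite quotient of $\Pi(X_1)$. The image of $\pi_1(F)$ in $Q$ acts faithfully on a component of the preimage of $F$ in the corresponding Galois cover. By (J), this image has an abelian subgroup of index $\le J(n)$. The intersection of all subgroups of $\pi_1(F)$ of index $\le J(n)$ therefore has abelian image in every $Q$, and it has finite index in $\pi_1(F)$. So $N(X_1)$ has an open abelian subgroup. By (\ref{N}), after replacing $X_1$ by a cover we may assume that $N(X_1)$ is abelian.

Keep the same notation for the new $X_1$. Now $\pi_1(F)\to N(X_1)$ factors through $H_1(F,\Z)$, and conjugation by $\pi_1(U)$ is induced by the monodromy on $H_1(F,\Z)$. Since $\overline F$ is simply connected, $H_1(F,\Z)$ is generated by small loops around the components of $\overline F\setminus F$. The monodromy permutes these finitely many classes. So an open subgroup of $\Pi(X_1)$ centralizes $N(X_1)$. By (\ref{N}), $N(X')$ is central in $\Pi(X')$ when $X'=X(e)$ and $e$ is large.

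Finally let $\Phi$, $Z$ and $F$ refer to $X'$. As $f'^*$ is bijective on $P_m(X')$, we have $\Phi\circ f'=\sigma\circ\Phi$ for an automorphism $\sigma$ of $Z$. So the general fibre of $\Phi\circ f'^k$ is irreducible, and $(f'^k)^{-1}(F)$ is connected. Thus the image of $N(X')$ is a central transitive subgroup of the monodromy group of the cover $f'^k$. A permutation which has a fixed point and commutes with a transitive group is trivial. Hence the monodromy group equals this central subgroup and acts simply transitively. \done

In 3.3--3.5 we write $X,f$ for $X',f'$. Let $\Gamma_k\subset{\rm Aut}(X)$ be the Galois group of $f^k$. It is abelian of order $d^k$, and $\Gamma_k\subset\Gamma_{k+1}$. Put $\Gamma=\bigcup_k\Gamma_k$.

\head{3.3.} The following bound is the main step.

\head{Proposition 3.3.} {\it The $\Gamma$-orbit of every essential valuation is finite.}

\pf Fix a model $V$ with its divisors $D$ and $R$. Choose $m$ and a non-zero $\omega\in P_m(X)$ which does not vanish identically on any stratum that is not contained in the stable base locus.

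For $\eta\in P_m(X)$ put
$$W(\eta)={\rm Spec}\ \bigoplus_{i=0}^{m-1}H^0(X_\reg,-iK),$$
where the multiplication is defined by $\eta:\cO(-mK)\to\cO$. This scheme is finite over $X$. Over $X_\reg$, it is the locus $\tau^m=\eta$ in the total space of the canonical bundle. For $\eta\ne0$ it is reduced and of pure dimension $n$. The $W(\eta)$ are the fibres of one algebraic family over the vector space $P_m(X)$. By (V), there is a number $b$ with $b_n(W(\eta))\le b$ for all $\eta$.

Put $W=W(\omega)$ and $W_k=W((f^k)^*\omega)$. The map $f^k$ is \'etale over $X_\reg$, and the complement of $(f^k)^{-1}(X_\reg)$ has codimension $\ge2$. So $\Gamma_k$ acts on $W_k$ with quotient $W$. Over $X_\reg$, the quotient map $\pi:W_k\to W$ is the base change of $f^k$.

Let $S$ be a stratum of codimension $r$ which is not contained in the stable base locus. Obtain $S^0$ from $S$ by removing $R$, $Z_\omega$ and the components of $D$ which do not contain $S$. Take a tubular neighbourhood of $S^0$ which avoids these divisors, and remove $D$ from it. The result $B_S$ is a bundle over $S^0$ whose fibre is a product of $r$ punctured discs. We regard $B_S$ as an open subset of $X_\reg$. The map $W\to X$ is an unramified covering over it. Let $B\subset W$ be a connected component of the preimage.

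\head{Claim 3.3a.} There is an integral $n$-cycle $\gamma$ in $B$ which is non-zero in $H_n(W,\Q)$.

\smallskip\noindent{\it Proof of the claim.} Let $\tau$ be the tautological $n$-form on $W$. The $m$-th roots of $\omega$ in the line bundle $K_V+D$ form an \'etale covering of $V\setminus Z_\omega$. So $B$ is a punctured tubular neighbourhood of a connected finite \'etale covering $\widehat S$ of $S^0$. The form $\tau$ has logarithmic poles along the $r$ divisors through $\widehat S$.

Let $\rho$ be the iterated residue of $\tau$ on $\widehat S$. Up to sign, $\rho^m$ is the pull-back of $\omega|_S$. By adjunction, $\omega|_S$ is a non-zero logarithmic $m$-canonical form on $S$. Hence $\rho$ is a non-zero form of top degree on $\widehat S$ with logarithmic poles at infinity. By (H), there is an $(n-r)$-cycle $\beta$ in $\widehat S$ with $\int_\beta\rho\ne0$. Let $\gamma\subset B$ be the tube over $\beta$, with fibre $(S^1)^r$. The residue formula gives
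$$\int_\gamma\tau=\pm(2\pi i)^r\int_\beta\rho\ne0.$$

It remains to show that $\tau$ comes from a class in $H^n(W,\C)$. Let $\mu:\widetilde W\to W$ be a resolution which is an isomorphism outside the singular locus $\Sigma$. Put $E=\mu^{-1}(\Sigma)$. Since $\tau^m$ is the pull-back of $\omega\in P_m(X)$, the form $\tau$ is regular on $\widetilde W$ and has logarithmic poles at infinity. Its class lies in $F^nH^n(\widetilde W,\C)$. As $\dim E<n$, this class restricts to zero on $E$, by (H). So it comes from $H^n(\widetilde W,E;\C)=H^n(W,\Sigma;\C)$, and hence from $H^n(W,\C)$. The claim follows.
\medskip

Choose $\alpha\in H^n(W,\Z)$ with $c_S:=\langle\alpha,\gamma\rangle>0$. The integer $c_S$ does not depend on $k$.

\head{Claim 3.3b.} For every $k$, the set $(f^k)^{-1}(B_S)$ has at most $3^{b^2}c_S$ connected components.

\smallskip\noindent{\it Proof of the claim.} This set is the image of $\pi^{-1}(B)$, so it is enough to count the components $B_1,\dots,B_\ell$ of the latter. Let $\gamma_j$ be the full preimage of $\gamma$ in $B_j$. The group $\Gamma_k$ permutes the $B_j$ transitively, and permutes the cycles $\gamma_j$ in the same way. By Lemma 2B, we have $\alpha=\pi_*\alpha'$ for some $\alpha'\in H^n(W_k,\Z)$. Therefore
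$$c_S=\sum_{j=1}^\ell\langle\alpha',\gamma_j\rangle .$$

Let $\Gamma_k^0$ be the kernel of the action of $\Gamma_k$ on $H_n(W_k,\Z)/{\rm torsion}$. A finite subgroup of $GL_b(\Z)$ injects into $GL_b(\Z/3)$, so $\Gamma_k^0$ has index at most $3^{b^2}$. It therefore has at most $3^{b^2}$ orbits on $\{B_1,\dots,B_\ell\}$, all of the same size $s$. The integer $\langle\alpha',\gamma_j\rangle$ is constant on each orbit. So $s$ divides $c_S$, and $\ell\le3^{b^2}c_S$, as claimed.
\medskip

Now let $v$ be an essential valuation. Let $w$ be the divisorial valuation proportional to $v\circ(f^k)^*$. Since $(f^k)^*$ is bijective on the spaces of logarithmic pluriforms, $w$ is essential. So $w$ is monomial at a stratum $S$ as above. The orbit $\Gamma_kv$ is the set of extensions of $w$ along $(f^k)^*$.

Let $V_k\to V$ be the normalization of $V$ in this field extension. Near a point of $S^0$ it is \'etale outside $D=\{x_1\cdots x_r=0\}$. Each local branch is therefore a quotient of a Kummer covering $x_i=y_i^q$. It follows that the reduced preimage of $S^0$ is an unramified covering of $S^0$, and that its components correspond to those of $(f^k)^{-1}(B_S)$. Every extension of $w$ is centred at the generic point of one of these components.

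Each component is the centre of at most one extension. Indeed, the completed local ring of $V$ along $S$ is $K[[x_1,\dots,x_r]]$, where $K=\C(S)$. By Abhyankar's lemma, the completed local ring of $V_k$ along the component embeds in $K'[[x_1^{1/q},\dots,x_r^{1/q}]]$, for some finite Galois extension $K'/K$. The monomial extension of $w$ to this last ring is invariant under the Galois group. So it is the only extension.

By Claim 3.3b we get $|\Gamma_kv|\le3^{b^2}\max_S c_S$ for all $k$. The same bound then holds for $\Gamma v$. \done

\head{3.4.} We construct the torus.

\head{Proposition 3.4.} {\it There are a torus $T\ne1$ acting faithfully on $X$ and an isogeny $\theta$ of $T$ such that $f(tx)=\theta(t)f(x)$. We have $\ker\theta^k=\Gamma_k$, and $\Gamma$ is Zariski dense in $T$. No eigenvalue of $\theta^*$ on the character group $M$ of $T$ is an algebraic unit.}

\pf Put $A=\cO(X)$. The components of the divisor $D_0$ in Lemma 2A define essential valuations. By Proposition 3.3, the union $\cal E$ of their $\Gamma$-orbits is finite. The spaces
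$$A^{\le t}=\{h\in A:\ v(h)\ge-t\ \hbox{ for all }v\in{\cal E}\}$$
are $\Gamma$-stable and exhaust $A$. They are finite-dimensional by Lemma 2A.

Fix one such space which generates $A$, and let $T$ be the Zariski closure of $\Gamma$ in its general linear group. Since $\Gamma$ is an infinite abelian torsion group, $T$ is diagonalizable and of positive dimension. It acts faithfully on $X$. Any algebraic group which acts faithfully on $X$ and contains $\Gamma$ as a dense subgroup preserves the chosen space, and so equals $T$.

The group $T/\Gamma_1$ acts faithfully on $X/\Gamma_1$, which $f$ identifies with $X$. This identification carries $\Gamma_{k+1}/\Gamma_1$ onto $\Gamma_k$. By the uniqueness just noted, it carries $T/\Gamma_1$ onto $T$. We obtain a surjective homomorphism $\theta:T\to T$ with $f(tx)=\theta(t)f(x)$. It follows that $\ker\theta^k=\Gamma_k$.

Suppose that a subgroup $M_0\subset M$ satisfies $\theta^*M_0=M_0$. Its characters are then trivial on every $\Gamma_k$, so $M_0=0$. Applying this to the torsion subgroup of $M$ shows that $T$ is a torus. If $p$ were the minimal polynomial of a unit eigenvalue, then $p(0)=\pm1$, and $M_0=\ker p(\theta^*)$ would be a non-zero subgroup with $\theta^*M_0=M_0$. So there is no such eigenvalue. \done

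\head{3.5.} We next find enough invertible functions on $X$.

Write $A=\bigoplus_{\chi\in M}A_\chi$ for the weight decomposition. The map $f^*$ is an isomorphism of $A$ onto $A^{\Gamma_1}$, so it carries $A_\chi$ onto $A_{\theta^*\chi}$. In particular, $f$ induces an automorphism $g_0$ of $Y_0={\rm Spec}\,A_0$.

\head{Lemma 3.5A.} {\it All stabilizers of $T$ on $X$ are finite.}

\pf The weights which occur in $A$ form a finitely generated monoid which generates the group $M$. By $(*)$, this monoid lies in no half-space. So it equals $M$.

Suppose that a non-trivial one-parameter subgroup $\nu$ fixes a point $x$. Let $y\in Y_0$ be the image of $x$. Choose homogeneous generators $a_i$ of $A$. Those of non-zero $\nu$-weight vanish at $x$. Given $\chi\in M$, choose non-zero $h_\pm\in A_{\pm\chi}$. Put $h=h_+h_-\in A_0$ and $e_k=|\langle\chi,\theta^k\circ\nu\rangle|$.

The function $(f^k)^*h_+$ has $\nu$-weight $\pm e_k$. So $(g_0^k)^*h$ is a linear combination of $T$-invariant monomials in the $a_i$, each with at least $e_k/C_1$ factors vanishing at $x$. Here $C_1$ is independent of $k$. By Gordan's lemma, the monoid of invariant monomials is finitely generated. So each of our monomials is a product of generators of this monoid, at least $e_k/C_2$ of which vanish at $y$, with $C_2$ independent of $k$. As $g_0$ is an automorphism, $h$ vanishes to order at least $e_k/C_2$ at $g_0^k(y)$.

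The orders of vanishing of a fixed non-zero function are bounded, as one sees on a resolution of $Y_0$. So $e_k$ is bounded for every $\chi$. Hence the sequence $\theta^k\circ\nu$ takes finitely many values, and $\theta$ has a root of unity as an eigenvalue. This contradicts Proposition 3.4. \done

The group $A^*/\C^*$ is free of finite rank and embeds in $H^1(X,\Z)$, because a unit is determined up to a constant by its orders along $D$. Every unit of the graded domain $A$ is homogeneous. So there is a {\it weight map} $A^*/\C^*\to M$. It is induced by the pull-back $H^1(X,\Z)\to H^1(T,\Z)=M$ along an orbit.

\head{Lemma 3.5B.} {\it Let $L\subset H^1(X,\Q)$ be the largest $f^*$-stable subspace on which $f^*$ has no unit eigenvalue. Then $M'=L\cap H^1(X,\Z)$ is contained in $A^*/\C^*$, and the weight map $M'\to M$ is injective with finite cokernel.}

\pf Only finitely many stabilizers occur. Choose $q$ such that they all lie in the $q$-torsion subgroup $T[q]$. Then $X/T[q]\to Y_0$ is a principal bundle under $T/T[q]$. Since $T$ is connected, $X/T[q]$ has the same rational cohomology as $X$. The Leray spectral sequence gives an exact sequence
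$$0\to H^1(Y_0,\Q)\to H^1(X,\Q)\to H^1(T,\Q)\to H^2(Y_0,\Q),$$
which is compatible with $g_0^*$, $f^*$ and $\theta^*$.

The map $g_0^*$ is an automorphism of the integral cohomology, so all its eigenvalues are units. The map $\theta^*$ has no unit eigenvalue. Hence the last arrow is zero, and $L$ maps isomorphically onto $H^1(T,\Q)$.

The space $L$ is the kernel of a rational polynomial in $f^*$. So it is a mixed Hodge substructure, and $L\to H^1(T,\Q)$ is an isomorphism of mixed Hodge structures. Thus $L\subset F^1H^1(X,\C)$. By (H), the pull-back to $V\setminus D$ of a class in $M'$ is represented by a logarithmic $1$-form $\xi$ with integral periods. The function $\exp(2\pi i\int\xi)$ is invertible on $V\setminus D$ and meromorphic on $V$. Since $X$ is normal, it is a unit of $A$. It represents the given class, because $V\setminus D\to X$ is proper with connected fibres and so is injective on $H^1$. \done

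\head{3.6.} We now split off the torus and descend to the original variety.

\head{Lemma 3.6A.} {\it Let $X'\to X$ be a Galois cover with group $\Lambda$. Let $T\subset{\rm Aut}(X')$ be a torus of dimension $r\ge1$ normalized by $\Lambda$. Let $M'\subset\cO(X')^*/\C^*$ be a saturated $\Lambda$-stable subgroup whose weight map to the character group of $T$ is injective with finite cokernel. Define $u:X'\to T'=(\C^*)^r$ by units representing a basis of $M'$, and put $Y=u^{-1}(1)$. Then the map $(y,t)\mapsto ty$, followed by $X'\to X$, presents $X$ as in Theorem 1(c).}

\pf We have $u(tx)=\lambda(t)u(x)$ for an isogeny $\lambda:T\to T'$. The map $Y\times T\to X'$ is the base change of $\lambda$ by $u$. So it is finite and \'etale, with group $\ker\lambda$, and $Y$ is normal.

The group $\ker\lambda$ permutes the components of $Y$ transitively. If $K$ is the stabilizer of a component, then $u$ factors through $T/K\to T'$. Since $M'$ is saturated, this forces $K=\ker\lambda$. So $Y$ is irreducible.

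Let $s\in\Lambda$. As $M'$ is $\Lambda$-stable, $u\circ s$ is constant on $Y$. For each $c\in T$ such that $\lambda(c)$ is this constant, the map
$$(y,t)\longmapsto(c^{-1}s(y),\ c\cdot sts^{-1})$$
is an automorphism of $Y\times T$ lifting $s$. These are $|\Lambda|\deg\lambda$ distinct automorphisms over $X$. Hence the cover $Y\times T\to X$ is Galois, and its group $G$ acts diagonally. \done

Return to the original $X$ and $f$. Let $X'$, $f'$ be as in Proposition 3.2, and let $\Lambda$ be the Galois group of $X'\to X$. In 3.3--3.5 we obtained $\Gamma_k$, $T$, $\theta$, $L$ and $M'$ for the pair $X',f'$. We check the hypotheses of Lemma 3.6A.

There is an endomorphism $\phi$ of $\Lambda$ with $f'\circ s=\phi(s)\circ f'$. This relation shows that $\Lambda$ normalizes every $\Gamma_k$, and hence $T$. It also shows that $\ker\phi^k\subset\Gamma_k$. Choose $k\ge1$ with $\phi^{2k}=\phi^k$. Then $s^{-1}\phi^k(s)$ lies in the connected group $T$, so $s$ and $\phi^k(s)$ act in the same way on cohomology. Thus $(f'^k)^*$ commutes with $\Lambda$ on $H^1(X',\Q)$. Hence $L$ and $M'$ are $\Lambda$-stable. The group $M'$ is saturated by its definition.

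Since $M'$ is $f'^*$-stable, we have $u\circ f'=c\cdot\theta'(u)$. Here $c\in T'$, and $\theta'$ is an endomorphism of $T'$ with the same eigenvalues as $\theta$. As $1$ is not an eigenvalue, the map $z\mapsto c\,\theta'(z)$ has a fixed point. Multiplying $u$ by a constant, we may assume that this point is $1$.

Now apply Lemma 3.6A. The map $f'$ restricts to a finite self-map $g$ of $Y$, and $f'(ty)=\theta(t)g(y)$. So $g\times\theta$ lifts $f$. Since $\deg\theta=|\Gamma_1|=\deg f$, the map $g$ has degree one. As $Y$ is normal, $g$ is an automorphism. If $X$ is smooth, then the cover $Y\times T\to X$ is \'etale, so $Y$ is smooth and $G$ acts freely.

This proves (a)$\Rightarrow$(c) and the last two assertions of Theorem 1.

\head{3.7.} We prove the remaining implications and the Corollary.

The implication (c)$\Rightarrow$(b) is clear.

\smallskip
(b)$\Rightarrow$(c). Let $X'\to X$ be the Galois closure of a cover $Y_1\times\C^*\to X$, with group $\Lambda$. After a substitution $t\mapsto t^q$, the $\C^*$-action lifts to the part of $X'$ over $Y_{1,\reg}\times\C^*$. It extends to $X'$ by normality. The coordinate on $\C^*$ gives a unit of non-zero weight.

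Every $\C^*$-action on $X'$ fixes all essential valuations. Indeed, on an equivariant model it preserves all components and strata of $D$, and so fixes the monomial valuations. By Lemma 2A, all these actions preserve one finite-dimensional space which generates $\cO(X')$. They therefore generate a connected linear algebraic group $T_1$. By $(*)$ this group is a torus, and it is normalized by $\Lambda$.

The weight map from $(\cO(X')^*/\C^*)\otimes\Q$ to the rational character space of $T_1$ is $\Lambda$-equivariant and non-zero. Let $M'$ be the saturated lattice in a $\Lambda$-stable complement of its kernel. Let $T\subset T_1$ be the subtorus whose annihilator is a $\Lambda$-stable complement of its image. Lemma 3.6A now gives (c).

\smallskip
(c)$\Rightarrow$(a). An element $s\in G$ acts on $T$ by $t\mapsto c_s\rho_s(t)$, where $\rho_s$ is a group automorphism and $c_{ss'}=c_s\rho_s(c_{s'})$. Put $q=|G|$ and $c=\prod_s c_s$. Taking the product over $s'$ gives $c=c_s^q\rho_s(c)$. So the map $(y,t)\mapsto(y,c^{-1}t^{q+1})$ commutes with $G$. It descends to a proper self-map of $X$ of degree $(q+1)^r$. Theorem 1 is proved.

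\medskip\noindent{\it Proof of the Corollary.} Part (1) follows from Theorem 1(b).

For (2), write $d_i$ for the dynamical degrees. They are unchanged under a generically finite semi-conjugacy, and do not increase on passing to a factor \cite{DN}. With $r=\dim T$ we get
$$d_r(f)=d_r(g\times\theta)\ge d_r(\theta)=\deg f.$$
The hypothesis forces $r=n$, so $Y$ is a point.

For (3), $f^*$ acts on the finite-dimensional space of $m$-canonical forms $\omega$ which are regular on $X_\reg$ and satisfy $a(v,\omega)\ge0$ for all $v$. This space is non-zero for some $m$. Take an eigenvector and write it as $\omega=h\eta^m$, with $\eta$ a rational $n$-form. Then $f^*h/h$ is an $m$-th power in $\C(X)$. So $f$ lifts to the normalization $W$ of $X$ in $\C(X)(h^{1/m})$.

The form $\tau=h^{1/m}\eta$ satisfies $a(v,\tau)\ge0$ for all $v$. Since $X$ is klt, the inequality is strict when $v$ has a centre on $W$. As $a(v,\tau)$ is an integer, $\tau$ is regular on a resolution of $W$. So $\tau\in P_1(W)$, and Theorem 1 applies to $W$. \done

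\head{3.8.} We prove Theorem 2.

Let $X$ be smooth, with $\lkd(X)$ arbitrary, and let $f$ be a proper self-map of degree $d>1$. By Poincar\'e duality, the intersection form is the cup product on $H_c^n(X,\Z)/{\rm torsion}$. Pull-back by a finite surjective map multiplies it by the degree. Every finite \'etale cover is dominated by some $X(e)$, and $f$ lifts to $X(e)$. So it is enough to treat $X$ itself.

By Lemma 2B, the transfer $f_*$ is surjective on $H^n(X,\Z)/{\rm torsion}$, and hence bijective. Its transpose is $f^*$ on $H^n_c(X,\Z)/{\rm torsion}$, which is therefore bijective too. For every $k$, any two classes can thus be written as $(f^k)^*\alpha$ and $(f^k)^*\beta$. Their intersection number is $d^k(\alpha\cdot\beta)$. An integer divisible by all powers of $d$ is zero. \done

Here are two families of varieties on which, by Theorem 2, every proper self-map is an automorphism.
\begin{itemize}
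\item[(i)] Smooth affine $n$-folds containing a compact oriented totally real $n$-manifold with Euler characteristic $\chi\ne0$. Its self-intersection is $\pm\chi$. Examples are the even-dimensional affine quadrics, which contain spheres, and the non-zero semisimple adjoint orbits of a semisimple Lie algebra, which contain flag manifolds.
\item[(ii)] Complements of smooth hypersurfaces $\{h=0\}\subset{\bf P}^n$ of degree $\ge3$, for $n\ge2$. The affine hypersurface $\{h=1\}\subset\A^{n+1}$ is an \'etale cover. The primitive middle cohomology of its smooth projective closure is non-zero and restricts to zero at infinity. So it comes from compactly supported classes, and the intersection form is non-degenerate on it.
\end{itemize}

\head{Remark 3.9.} The classification for $\lkd(X)=-\infty$ is not settled here. We end with a smooth affine fourfold which has a finite \'etale self-map of degree $4$, although none of its covers has a factor $\C^*$. The construction uses Danielewski's fibre product trick.

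Let $(E,o)$ be an elliptic curve, and put $\cL=\cO_E(-o)$. Let $J\to E$ be a non-trivial torsor under the line bundle $\cL$. It is the complement of an ample section in a ruled surface, so it is affine. Its pull-back $J'=[2]^*J$ is an affine torsor under $\cL^4$.

On an affine variety over $E$, the bundle $\cL^i\oplus\cL^j$ depends only on $i+j$. Indeed, for large $c$, two sections without common zeros give an exact sequence
$$0\to\cL^c\to\cL^i\oplus\cL^j\to\cL^{i+j-c}\to0$$
on $E$, and its pull-back splits. Write $[B;{\cal F}]$ for the total space of the pull-back of a bundle $\cal F$ to $B$. Torsors under line bundles are trivial over an affine base, so
\begin{align*}
X:=[J;\cL^{-1}\oplus\cO]&\cong[J;\cL^4\oplus\cL^{-5}]\cong[J\times_EJ';\cL^{-5}]\\
&\cong[J';\cL\oplus\cL^{-5}]\cong[J';\cL^{-4}\oplus\cO]=[2]^*X.
\end{align*}
The projection $[2]^*X\to X$ is the required self-map. Every cover of $X$ is an $\A^3$-bundle over an elliptic curve, and so has only constant units. Thus the hypothesis $\lkd(X)\ge0$ in Theorem 1 cannot be replaced by the hypothesis that $f$ is \'etale.

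\end{document}
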